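# Limits to the Elasticity of Kink Collisions in Discretizations of the $\phi^4$ Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of discrete $\phi^4$ models indicate that the critical velocity for kink-antikink escape falls rapidly as the lattice spacing $h$ grows. We study how far this trend can go for mirror-symmetric collisions in two energy-conserving lattices without a Peierls-Nabarro barrier, those of Speight and of Cooper, Khare, Mihaila and Saxena (CKMS). For every $0<h<1$ we prove that the collision at zero speed is inelastic. It follows that the duration of any collision ending in escape diverges as the speed tends to zero, so the threshold for escape within any prescribed collision time is positive. In the opposite direction, we prove that a slow bond-centered CKMS pair loses at most a fraction $O(\sqrt{(1-h)|\ln(1-h)|})$ of its rest energy in one bounce as $h\to1$.

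## I. Introduction

Nonlinear lattices describe dislocations, domain walls and arrays of Josephson junctions, and they also arise whenever a field theory is simulated [1]. Among them, the $\phi^4$ model is a standard setting for collisions of non-integrable solitary waves. Numerically, a kink and an antikink separate after one bounce above a critical velocity $v_c$. Below it they form a bion, except in a fractal set of multi-bounce windows [2–4].

On a lattice, slow kinks are normally pinned by the Peierls-Nabarro barrier. Discretizations without this barrier were constructed in Refs. [5–7]. Roy, Dmitriev, Kevrekidis and Saxena [8] compared four of them with the standard scheme. They found numerically that $v_c$ decreases with $h$, so that coarser lattices give more elastic collisions, and they called for a theory of this effect. Askari *et al.* [9] extended the simulations of Speight's model to strong discreteness. They found attraction for $h<1$ and repulsion for $h>1$.

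This leaves open whether discreteness can make slow collisions perfectly elastic while the kinks still attract. The closest rigorous work concerns the continuum. Jendrej, Kowalczyk and Lawrie [10] constructed the pair that separates at zero asymptotic speed, proved its uniqueness, and recorded the conjecture that its collision is inelastic (see also [11]). Martel and Merle [12] proved inelasticity for the quartic KdV equation by examining the tail of the solution at spatial infinity.

We also examine the tail. However, our lattices have neither Lorentz invariance nor a sharp light cone, and their kinks are not expected to travel without radiating, except at isolated speeds [13]. We use analytic continuation in time and wave number instead. From Ref. [10] we borrow the idea of correcting momenta and energies by small terms, and from Refs. [14,15] an iteration for slow manifolds.

Our results are the following.

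- In the Speight and CKMS models, for every $0<h<1$, a symmetric pair arriving from infinity at zero speed never returns to infinity after a collision of finite duration. This is a lattice form of the conjecture in Ref. [10].
- For every bound on the collision time there is a positive speed below which escape is impossible, uniformly in large initial separations. In this sense the decreasing curve $v_c(h)$ of Ref. [8] cannot reach zero for $h<1$.
- In the CKMS model the first bond-centered bounce nevertheless becomes elastic as $h\to1$, with an explicit bound on the loss.

Section II introduces the models, and Section III derives the required kink properties. Section IV states and proves the collision results. Section V discusses their scope.

## II. The $\phi^4$ field and two of its discretizations

We consider discretizations of $\phi_{tt}=\phi_{xx}+2\phi(1-\phi^2)$ of the form
$$\ddot\phi=-\nabla U(\phi),\qquad U=\sum_n\mathcal U(\phi_n,\phi_{n+1}),\qquad H=\tfrac12\|\dot\phi\|^2+U. \tag{1}$$
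Norms and inner products are those of $\ell^2$. Throughout,
$$0<h<1,\qquad \epsilon=1-h^2,\qquad \lambda=e^{-\mu}=\frac{1-h}{1+h}.$$
Constants $c,C>0$ may depend on $h$, except in Theorem 2.

In both models $\mathcal U\ge0$ is symmetric, its only zeros $\pm(1,1)$ are nondegenerate, and
$$\mathcal U(p,q)=\mathcal G(p,q)+g(q)-g(p),\qquad g'(1)=0,\quad g''(1)<0. \tag{2}$$
Here $\mathcal G\ge0$ vanishes on the graph of an increasing analytic map $f$ of $[-1,1]$. This map has $f(p)>p$ in the interior and $f'(\pm1)=\lambda^{\pm1}$. Its orbits are the static kinks, all of energy $M=g(1)-g(-1)$. We number the models as in Ref. [8].

### A. Energy-conserving model 2 (Speight)

With $\gamma(p,q)=1-(p^2+pq+q^2)/3$,
$$\mathcal U=\frac{(q-p)^2}{2h^2}+\frac{\gamma^2}2,\qquad \mathcal G=\frac12\Big(\frac{q-p}h-\gamma\Big)^2,\qquad g=\frac{p-p^3/3}{h}.$$
The map $f$ is defined by $q-p=h\gamma(p,q)$.

### B. Energy-conserving model 3 (CKMS)

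Here $|\phi_n|<1/h$. With $\Gamma(b)=b-\epsilon-\epsilon\ln(b/\epsilon)\ge0$,
$$\mathcal U=\frac{(q-p)^2}{2h^2}+\frac{\Gamma(1-h^2p^2)+\Gamma(1-h^2q^2)}{2h^4}.$$
Direct expansion gives Eq. (2) with
$$h^4\mathcal G=\Gamma\big((1+hp)(1-hq)\big),\qquad h^4g=hp-\epsilon\,\mathrm{artanh}(hp),\qquad f(p)=\frac{p+h}{1+hp}.$$

In both models, the energy confines each $\phi_n$ to a compact set on which the force is analytic. Solutions are therefore global.

We write the kinks as $K(n+x)$, where $K(\xi+1)=f(K(\xi))$. In model 3, $K=\tanh(\mu\xi/2)$. In model 2, we define $K$ by the Koenigs linearization of $f$ at $1$. Linearizing also at $-1$ shows that, in both models, $K$ is analytic in a strip about the real axis, with
$$K=1-2\lambda^\xi+O(\lambda^{2\xi})\ \ (\xi\to+\infty),\qquad K=-1+A(\xi)\lambda^{-\xi}+O(\lambda^{-2\xi})\ \ (\xi\to-\infty). \tag{3}$$
The function $A$ is 1-periodic and positive on the real axis.

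## III. Kink properties

### A. Spectra of the vacuum and of the kink

The Hessian of $U$ at either vacuum is $(L_0u)_n=J[(\lambda+\lambda^{-1})u_n-u_{n+1}-u_{n-1}]$, with $J=\epsilon/h^2$ in model 2 and $J=1/h^2$ in model 3. The phonon frequencies satisfy
$$\Omega^2(k)=2J(\cosh\mu-\cos k). \tag{4}$$

By Eq. (2), the Hessian at the kink $K_n=K(n+x)$ is $L=D^TD$, where $(Dy)_n=\alpha_ny_{n+1}-\beta_ny_n$. Its kernel is spanned by $\psi_n=K'(n+x)$. Primes on operators denote $\partial_x$. The next lemma bounds the force that vibrations can exert on a kink.

**Lemma 1.** *For all $x$ and all $y\perp\psi$,*
$$\langle y,Ly\rangle\ge\|y\|^2,\qquad |\langle y,L'y\rangle|\le2\sqrt3\,\mu\langle y,Ly\rangle .$$

*Proof.* Let $o,p,q,r$ denote $K_{n-1},\dots,K_{n+2}$. Gershgorin's bound for $DD^T$ gives the first inequality once
$$\mathcal R_n=\alpha_n^2+\beta_n^2-\alpha_n\beta_{n+1}-\alpha_{n-1}\beta_n\ge1 .$$
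For the second it suffices to show $\|D'y\|\le\sqrt3\mu\|Dy\|$.

*Model 2.* Here $\alpha_n=1/h+(p+2q)/3$ and $\beta_n=1/h-(2p+q)/3$ are positive. Using $q-p=h\gamma$ on three consecutive bonds gives
$$\mathcal R_n=2+\tfrac19\big[4(p+q)^2+(p+q)(o+r)-o^2-r^2\big]\ge\tfrac74 .$$
Moreover, $\psi_{n+1}/\psi_n=\beta_n/\alpha_n$, $\alpha_n-\beta_n=p+q$, and
$$\beta_n(1-p^2)-\alpha_n(1-q^2)=\tfrac13(p+q)(q-p)^2 .$$
Thus $\psi_n$ increases while $p+q<0$. From then on, $\psi_n/(1-K_n^2)$ increases to its limit $\mu/2$. Hence $\psi_n\le\mu/2$, and $\|D'\|\le2\sup\psi_n\le\mu$.

*Model 3.* Here $\alpha_n=(1+hp)/(h\sqrt\epsilon)$, $\beta_n=(1-hq)/(h\sqrt\epsilon)$ and $\alpha_n\beta_n=h^{-2}$. One finds
$$\mathcal R_n=\frac{(p+q)^2}{\epsilon}+\frac{1-p^2}{1-h^2p^2}+\frac{1-q^2}{1-h^2q^2}.$$
If $pq\ge0$, this is at least $2$. Otherwise $|p|,|q|<h$, and each of the last two terms exceeds $1/2$.

With $d_n=q-p$ we have $(D'y)_n=\frac\mu2d_n(\alpha_ny_{n+1}+\beta_ny_n)$. Since $d_n+d_{n-1}\le2h$,
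$$\|D'y\|^2=\frac{\mu^2}4\sum_n d_n^2\Big[(Dy)_n^2+\frac{4y_ny_{n+1}}{h^2}\Big]\le\mu^2\big(\|Dy\|^2+2\|y\|^2\big)\le3\mu^2\|Dy\|^2 .\qquad\square$$

### B. The kink-antikink pair and its boosting

We label the sites by $n\in\mathbb Z$ for a site-centered collision and by $n\in\mathbb Z+\frac12$ for a bond-centered one. From now on, all solutions are even in $n$ and have $\phi+1\in\ell^2$. A pair at distance $2x$ is
$$\Phi(x)=K^++K^--1,\qquad K^\pm_n=K(x\pm n).$$
With $\rho=\lambda^x$, we claim that for large $x$
$$\|\nabla U(\Phi)\|=O(\rho^{3/2}),\qquad U(\Phi)=2M-c_0\rho^2+O(\rho^3),\qquad c_0=-8g''(1)>0. \tag{5}$$

The force vanishes at $K^+$, $K^-$ and $1$. Its $n$th component at $\Phi$ is therefore at most $C\min(1,\lambda^{x+n})\min(1,\lambda^{x-n})$, which gives the first estimate.

For the second, let $U_<$ be the energy of the bonds to the left of the site $n_0\in\{0,\frac12\}$. Taylor expansion about $K^+$ and Eq. (2) give
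$$U_<(\Phi)=U_<(K^+)+g'(K^+_{n_0})(K^-_{n_0}-1)+U_<(K^-)+O(\rho^3).$$
Adding the analogous formula for the remaining bonds and using Eq. (3) proves the claim. The estimates also hold for $x$ in a thin complex strip, so they may be differentiated.

Let $m=\|\Phi'\|^2\asymp1$ and $\mathbf e=\Phi'/\sqrt m$, and let $s$ be arclength, $ds=\sqrt m\,dx$. The solution of $R'=(\mathbf e'\mathbf e^T-\mathbf e\,\mathbf e'^T)R$, $R(x_0)=I$, is orthogonal and carries $\mathbf e(x_0)$ to $\mathbf e(x)$. We define the set of *separated pairs* by
$$\mathcal F=\{\Phi(x)+R(x)\eta:\ x\ge x_0,\ \eta\perp\mathbf e(x_0),\ \|\eta\|\le r_0\}.$$
We fix $r_0$ small and then $x_0$ large. Then $(x,\eta)$ are coordinates, and all estimates below hold on the larger tube $\mathcal F^+$ given by $x\ge x_0-1$, $\|\eta\|\le2r_0$.

Since $R'\eta$ is parallel to $\mathbf e$,
$$H-2M=\frac{P^2}{2\nu^2}+\frac12\|\dot\eta\|^2+\mathcal V,\qquad \nu=1-\frac{\langle\mathbf e',R\eta\rangle}{\sqrt m},\qquad P=\nu^2\dot s, \tag{6}$$
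where $P$ is the momentum conjugate to $s$. By Eq. (5),
$$\mathcal V=-c_0\rho^2+O(\rho^3)+\langle\mathcal V_1(x),\eta\rangle+\tfrac12\langle\eta,B(x)\eta\rangle+\mathcal V_3(x,\eta)+O(\|\eta\|^4). \tag{7}$$
Here $\mathcal V_1=O(\rho^{3/2})$ and $\mathcal V_3$ is cubic in $\eta$. All terms are analytic in $x$ in a thin strip, with uniform bounds.

Lemma 1 implies
$$B\ge\tfrac12,\qquad|\langle\eta,B'\eta\rangle|\le\theta\langle\eta,B\eta\rangle,\qquad\theta=\tfrac72\mu . \tag{8}$$
To see this, put $y=R\eta$. Choose mirror-image cutoffs with $\chi_+^2+\chi_-^2=1$, which vary only on $|n|\le x/2$ and have slopes $O(1/x)$. Up to $o(1)\|y\|^2$, each quadratic form in Eq. (8) is the sum of the corresponding single-kink forms at $\chi_\pm y$. The terms containing $R'$ are negligible, because $\nabla^2U(\Phi)\Phi'=O(\rho^{3/2})$. By evenness, $\chi_\pm y$ is orthogonal to the respective zero mode up to $o(1)\|y\|$. Since $2\sqrt3<7/2$, Eq. (8) follows.

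Equations (6)–(8) give the basic bound
$$P^2+\|\eta\|^2+\|\dot\eta\|^2\le C\big[\rho^2+(H-2M)_+\big]. \tag{9}$$

To launch kinks at speed $v$, we boost along the translational mode, as in Ref. [9]:
$$\phi(0)=\Phi(x),\qquad\dot\phi(0)=-\frac vh\Phi'(x). \tag{10}$$
These data have $H\le2M+Cv^2$.

## IV. Collision results

### A. Statement of the findings

A solution *collides* when it leaves $\mathcal F$. Its *collision time* in a time interval is the total time it spends outside $\mathcal F$, summed over all bounces.

**Theorem 1.** *Consider model 2 or 3, any $0<h<1$, and either centering.*

*(a) There is a solution with $H=2M$ that lies in $\mathcal F$ for all $t\le0$, with $x\to\infty$ as $t\to-\infty$. However, every solution with $H\le2M$ has infinite collision time on $\mathbb R$.*

*(b) For every $T$ there are $\delta_T>0$ and $x_T$ with the following property. Suppose that a solution with $H\le2M+\delta_T$ lies in $\mathcal F$, with $x\ge x_T$, at times $t_-<t_+$, and collides in between. Then its collision time in $[t_-,t_+]$ exceeds $T$.*

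*(c) Consequently, there is $v_T(h)>0$ such that no pair (10) with $v<v_T(h)$ and $x\ge x_T$ returns to $x\ge x_T$ after colliding for a total time at most $T$.*

For the second theorem, consider a bond-centered solution of model 3 and put
$$a=1-h\phi_{1/2},\qquad b_n=(1-h\phi_n)(1+h\phi_{n+1}),\qquad Q=\frac{h^4}2\sum_{n\ge3/2}\dot\phi_n^2+\sum_{n\ge1/2}\Gamma(b_n).$$
For $h$ near $1$, a pair has $a\approx0$ and an annihilated pair has $a\approx2$. The quantity $2h^{-4}Q$ contains the kinetic energy of all noncentral sites and the energy of all deviations from the kink relation. It therefore measures what is lost to vibration and radiation. Note that $2M=2h^{-4}(2h-\epsilon\mu)\to4$ as $h\to1$.

**Theorem 2.** *Let $h$ be sufficiently close to $1$, and put $\ell=\epsilon\ln(4/\epsilon)$. Suppose that $|H-2M|\le2h^{-4}\ell$, and that $a=3\sqrt\ell$, $\dot a\ge0$ at some instant. Then $a$ increases monotonically to within $\epsilon/10$ of $2$, and next decreases monotonically to $4\ell^{1/4}$. Throughout this bounce $Q\le5\sqrt\ell$, and at its end $U\ge2M(1-5\sqrt\ell)$.*

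The idea behind Theorem 1 is as follows. A pair that is separated in both time directions at energy $2M$ has an outer tail whose amplitude grows like $|t|$, with the same sign at both ends. The absence of radiation forces this amplitude to be asymptotic to a single linear function of $t$, which is impossible. The sine-Gordon solution $4\arctan(t/\cosh x)$ avoids the obstruction because its tail changes sign.

### B. Motion of a separating pair

**Lemma 2.** *If $H\le2M$ and $\phi(t)\in\mathcal F^+$ for all large $t$, then $H=2M$ and $\dot x\asymp\rho\asymp1/t$ as $t\to\infty$.*

*Proof.* By Eq. (9), $P$, $\eta$ and $\dot\eta$ are $O(\rho)$. The equations of motion give
$$\sqrt m\,\dot P=-2\mu c_0\rho^2-\tfrac12\langle\eta,B'\eta\rangle+O(\rho^{5/2}),\qquad \frac d{dt}\langle\eta,\dot\eta\rangle=\|\dot\eta\|^2-\langle\eta,B\eta\rangle+O(\rho^{5/2}).$$
The energy gives $\|\dot\eta\|^2+\langle\eta,B\eta\rangle\le2c_0\rho^2+O(\rho^{5/2})$. Put $\tilde P=P+\theta\langle\eta,\dot\eta\rangle/(4\sqrt m)$. By Eq. (8),
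$$\sqrt m\,\dot{\tilde P}\le-\big(2\mu-\tfrac\theta2\big)c_0\rho^2+O(\rho^{5/2})\le-c\rho^2 .$$

Since $\dot s=\tilde P+O(\rho^2)$, the variable $\tilde s=s+C\tilde P$ satisfies $\dot{\tilde s}\le\tilde P$ for large $C$. If $\tilde P$ were ever nonpositive, then $\tilde s\to-\infty$, which is impossible in $\mathcal F^+$. Hence $\tilde P>0$ and $\int^\infty\rho^2dt<\infty$. As $\dot x$ is bounded, $\rho\to0$, and so $H=2M$.

Let $\tilde\rho\asymp\rho$ be the value of $\rho$ at arclength $\tilde s$. Then $d\tilde\rho^2/dt\ge-C\rho^2\tilde P$. For small $c'$, the quantity $\tilde P^2-c'\tilde\rho^2$ is therefore nonincreasing, and it tends to zero. Thus $\tilde P\ge c\rho$, which gives $\dot x\asymp\rho$ and $d\rho^{-1}/dt\asymp1$. $\square$

### C. Continuation to complex time

**Lemma 3.** *Under the hypotheses of Lemma 2, for every large $t_1$ the functions $\phi$ and $x$ extend analytically to the disc $|t-t_1|\le ct_1$. On this disc $x(t)$ stays in a thin strip, $|x(t)-x(t_1)|\le1$, and $\|\phi(t)-\Phi(x(t))\|\le Ct_1^{-3/2}$.*

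*Proof.* Put $X=(x,P/\rho)$ and $Y=(\eta,\dot\eta)$. Along the solution, $|P|,\|Y\|\le C_0\rho$. The equations of motion read
$$\dot X=F(X,Y),\qquad\dot Y=\mathcal A(x)Y+G(X,Y),\qquad\mathcal AY=(\dot\eta,-B\eta).$$
Let $x_1=x(t_1)$ and $\rho_1=\lambda^{x_1}$, and define
$$\mathcal D(r)=\{\mathrm{Re}\,x>x_1-r,\ |\mathrm{Im}\,x|<r,\ |P/\rho|<C_0+r\}.$$
Fix a small $r_1$. For $X\in\mathcal D(r_1)$ and $\|Y\|\le2C_0|\rho|$, Eqs. (6)–(8) give
$$|F|+\|\partial_YG\|\le C|\rho|,\qquad\|G\|\le C|\rho|^{3/2},\qquad\|\partial_YF\|+\|\mathcal A^{-1}\|\le C .$$

*Step 1: an almost invariant manifold.* Following Refs. [14,15], set $Y_0=0$ and
$$Y_{k+1}=\mathcal A^{-1}\big[\partial_XY_k\,F(X,Y_k)-G(X,Y_k)\big].$$
Subtract consecutive equations and apply Cauchy's estimate on discs of radius $r_1/2N$. By induction on $k\le N$,
$$\|Y_{k+1}-Y_k\|\le C|\rho|^{3/2}(C_1N|\rho|)^k\quad\text{on }\mathcal D\big(r_1(1-k/2N)\big),$$
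provided that $C_1N|\rho|\le\frac12$ on $\mathcal D(r_1)$. The constants do not depend on $N$, since $|\rho|^k$ varies by a bounded factor on such discs.

Take the largest admissible $N$, so that $N\asymp1/\rho_1$. On $\mathcal D(r_1/4)$, both $Y_N$ and $\partial_XY_N$ are $O(|\rho|^{3/2})$. The defect $\Delta=\mathcal A(Y_N-Y_{N+1})$ satisfies $\|\Delta\|\le C2^{-N}$ there. For real $x\ge x_1$ it satisfies $\|\Delta\|\le C2^{-N}\rho^{3/2}(\rho/\rho_1)^N$.

*Step 2: the solution is exponentially close to this manifold.* Put $Z=(Z_1,Z_2)=Y-Y_N(X)$. Then
$$\dot Z=\mathcal AZ+[G(X,Y)-G(X,Y_N)]-\partial_XY_N[F(X,Y)-F(X,Y_N)]+\Delta. \tag{11}$$
For real $t\ge t_1$ we have $\|Z\|\le C\rho$, and hence
$$\dot Z=\mathcal AZ-(0,\nabla\mathcal V_3(x,Z_1))+O(\rho^{3/2}\|Z\|)+\Delta .$$
Consider the corrected energy
$$\mathcal E=\tfrac12\|Z_2\|^2+\tfrac12\langle Z_1,BZ_1\rangle+\mathcal V_3(x,Z_1)-\frac{\theta P}{4\sqrt m}\langle Z_1,Z_2\rangle\asymp\|Z\|^2 .$$
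Differentiation gives
$$\dot{\mathcal E}=\frac{\dot x}2\langle Z_1,B'Z_1\rangle-\frac{\theta\dot x}4\big(\|Z_2\|^2-\langle Z_1,BZ_1\rangle\big)+O\big(\rho^{3/2}\mathcal E+\|\Delta\|\sqrt{\mathcal E}\big).$$
By Eq. (8), the first two terms are at least $-\frac\theta2\dot x\,\mathcal E\,(1+O(\rho))$. Since $\theta/4=7\mu/8$ and $\dot x\asymp\rho$,
$$\frac d{dx}\sqrt{\mathcal E}\ge-\frac{9\mu}{10}\sqrt{\mathcal E}-\frac{C\|\Delta\|}\rho .$$
Now $e^{9\mu x/10}\sqrt{\mathcal E}\to0$, because $\sqrt{\mathcal E}\le Ce^{-\mu x}$. Integrating from $x_1$ to infinity gives $\|Z(t_1)\|\le C2^{-N}$.

*Step 3: complex time.* Continue the solution from $t_1$ along complex rays. As long as $X\in\mathcal D(r_1/4)$ and $\|Z\|\le|\rho|^{3/2}$, we have $|\dot X|\le C\rho_1$. Equation (11) also gives $\|\dot Z\|\le C\|Z\|+C2^{-N}$. For $|t-t_1|\le c/\rho_1$, therefore,
$$|X(t)-X(t_1)|\le Cc,\qquad\|Z(t)\|\le C2^{-N}e^{Cc/\rho_1}.$$
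If $c$ is small, both conditions persist throughout this disc. Finally, $1/\rho_1\asymp t_1$. $\square$

### D. The tail of an elastic collision

In this subsection we assume that $H\le2M$ and that $\phi(t)\in\mathcal F^+$ for all large $|t|$. We shall reach a contradiction.

Apply Lemma 3 at both ends, and local existence in between. Then $u=\phi+1$ is analytic and uniformly bounded in a double sector
$$\Sigma=\{|\mathrm{Im}\,t|\le2\vartheta\langle t\rangle\},\qquad\langle t\rangle=1+|\mathrm{Re}\,t|,$$
for some small $\vartheta>0$. There it satisfies
$$\ddot u+L_0u=S,\qquad|S_n|\le C\max_{|j-n|\le1}|u_j|^2. \tag{12}$$

We study bounds of the form
$$|u_n(t)|\le C\min\{1,\langle t\rangle\lambda^{|n|}\}^\sigma,\qquad0<\sigma<1. \tag{13}$$
Suppose that (13) holds for real $t$. Then it holds in a thinner sector with any smaller exponent, by the two-constants theorem on half-discs of radius $c\langle t\rangle$. We use this fact without further comment.

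**Lemma 4.** *The bound (13) holds for some $\sigma>0$.*

*Proof.* Let $|t_1|$ be large and put $n_1=x(t_1)+C_1$. For a constant $d$, define
$$\mathsf m_j=\sup\{|u_n(t)|:\ n\ge n_1+j,\ |t-t_1|\le c|t_1|-jd\}.$$
By Lemma 3, $\mathsf m_0$ is small if $C_1$ is large. Equation (12) and Cauchy's estimate for $\ddot u$ give
$$(\lambda+\lambda^{-1})\mathsf m_{j+1}\le(2+Cd^{-2}+C\mathsf m_0)\mathsf m_j .$$
Since $\lambda+\lambda^{-1}>2$, this is a contraction for large $d$. Thus
$$|u_n(t_1)|+|\dot u_n(t_1)|\le Ce^{-c\min\{n-x(t_1),\,|t_1|\}},\qquad n\ge x(t_1). \tag{14}$$
As $\lambda^{-x(t)}\asymp|t|$, this proves (13) for $|t|\ge\kappa n$, for any fixed $\kappa>0$.

It remains to treat times $|t_0|\le\kappa n$. Let $H_j$ be the kinetic energy of site $j$ plus half the energy of its two bonds. The energy flux between $j$ and $j+1$ is at most $C(H_j+H_{j+1})$. Put
$$\chi_j(t)=\big[1+e^{|j-n|-C_2(t-t_0)}\big]^{-1}.$$
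Then $\dot\chi_j=C_2\chi_j(1-\chi_j)$ and $|\chi_{j\pm1}-\chi_j|\le e\chi_j(1-\chi_j)$. So $\sum_j\chi_jH_j$ is nondecreasing if $C_2$ is large.

Take $\kappa=1/(8C_2)$ and $t_1=\kappa n$. At time $t_1$, the sites with $|j-n|\ge n/2$ have weight at most $e^{-n/4}$. The other sites have energy at most $Ce^{-cn}$, by Eq. (14). Hence $H_n(t_0)\le Ce^{-cn}$. The same holds at all further sites, and $u_j\to0$, so $|u_n(t_0)|\le Ce^{-cn}$. $\square$

**Lemma 5.** *The bound (13) holds for every $\sigma<1$.*

*Proof.* Assume (13) in $\Sigma$, and let $\hat u(t,k)=\sum_ne^{-ikn}u_n(t)$. This function is analytic for $|\mathrm{Im}\,k|<\sigma\mu$. By Eq. (12), the transform $\hat S$ is analytic in a strip twice as wide, with
$$|\hat S(t,k)|\le C\langle t\rangle^{\sigma'}\quad\text{for }|\mathrm{Im}\,k|\le\sigma'\mu,\quad0<\sigma'<2\sigma. \tag{15}$$
For $|\mathrm{Im}\,k|<\mu$ we have $\mathrm{Re}\,\Omega^2>0$, so $\Omega$ is analytic there and $|\arg\Omega|<\pi/4$.

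The function $w=\partial_t\hat u+i\Omega\hat u$ solves $\dot w-i\Omega w=\hat S$. Define
$$w_\pm(t,k)=-\int_t^{\infty_\pm}e^{i\Omega(t-\tau)}\hat S(\tau,k)\,d\tau. \tag{16}$$
The paths lie in $\Sigma$ and tend to infinity in the directions $e^{-i\vartheta}$ and $-e^{i\vartheta}$, respectively. Within the strip $|\mathrm{Im}\,k|<\min(2\sigma,1)\mu$, the function $w_+$ is analytic where $\arg\Omega<\vartheta$, and $w_-$ is analytic where $\arg\Omega>-\vartheta$.

For $|\mathrm{Im}\,k|<\sigma\mu$, the function $w$ grows at most polynomially along these paths. It therefore equals each of $w_\pm$ wherever that function is defined. In particular, $w_+=w_-$ for real $k$, which expresses the absence of radiation.

The overlap $|\arg\Omega|<\vartheta$ is connected. Indeed, it contains the real axis, and for $k=k_1+ik_2$ the quantity
$$|\tan\arg\Omega^2|=\frac{|\sin k_1\sinh k_2|}{\cosh\mu-\cos k_1\cosh k_2}$$
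is nondecreasing in $|k_2|$. Hence $w_+=w_-$ on the whole overlap, and $w$ extends to the wider strip.

Now let $t$ be real and $|\mathrm{Im}\,k|\le\sigma'\mu$, with $\sigma'<\min(2\sigma,1)$.

- If $|\arg\Omega|\le\vartheta/2$, use the straight ray from $t$, choosing $w_+$ for $t\ge0$ and $w_-$ for $t<0$.
- If $\mp\arg\Omega\ge\vartheta/2$, use $w_\pm$ and deform its path to the real axis.

In each case the kernel in Eq. (16) decays exponentially at a uniform rate. Equation (15) then gives $|w|\le C\langle t\rangle^{\sigma'}$.

By evenness, $\hat u=[w(t,k)-\overline{w(t,\bar k)}]/(2i\Omega)$, so $\hat u$ obeys the same bound. Shifting the contour in the Fourier inversion formula gives (13) with exponent $\sigma'$. Starting from Lemma 4, finitely many repetitions reach any $\sigma<1$. $\square$

**Proposition.** *No solution with $H\le2M$ lies in $\mathcal F^+$ for all large $|t|$.*

*Proof.* Take $\frac12<\sigma<1$ in (13), and fix $1<\sigma'<2\sigma$. By Eq. (15), $\hat S$ is analytic near $k=i\mu$, where $\Omega^2=0$.

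We first compute $\hat S(t,i\mu)=\sum_n\lambda^{-n}S_n(t)$ for large real $|t|$. Let $\bar u_n=K(x-n)+1$ be the static antikink. Its source in Eq. (12) is $L_0\bar u$. Summation by parts and Eq. (3) give
$$\sum_n\lambda^{x-n}(L_0\bar u)_n=J(\lambda^{-1}-\lambda)A(x-n_0).$$
By Lemma 3, $u_n-\bar u_n\to0$ uniformly for $n\ge0$. The terms $\lambda^{x-n}|S_n|$ are at most $C\lambda^{x-n}\min\{1,\lambda^{2\sigma(n-x)}\}$, which is summable in $n-x$. Thus $\lambda^x\hat S(t,i\mu)$ differs from the positive sum above by $o(1)$. It follows that
$$\hat S(t,i\mu)\ge c|t|\quad\text{as }t\to+\infty\text{ and as }t\to-\infty. \tag{17}$$

For small $z$, let $k(z)=i\mu+O(z^2)$ be the analytic solution of $\Omega^2(k)=-z^2$. Define
$$\Lambda_\pm(z)=\int_0^{\pm\infty}e^{-z\tau}\hat S(\tau,k(z))\,d\tau,\qquad\pm\mathrm{Re}\,z>0 .$$
Rotating the rays continues these functions to $|\arg(\pm z)|\le\frac\pi2+\frac\vartheta2$, with the bound $C|z|^{-1-\sigma'}$.

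For $z=i\omega$ with small $\omega>0$, we have $|\mathrm{Im}\,k|<\mu$ and $\Omega=\omega$. There $\Lambda_\pm=-w_\pm(0,k)$, and these two values agree by the proof of Lemma 5. By complex conjugation, $\Lambda_\pm$ also agree on the negative imaginary axis.

They therefore define one analytic function $\Lambda$ in a punctured disc. Since $\sigma'<2$, it has at most a double pole. Hence $z^2\Lambda(z)$ has a limit as $z\to0$.

For real $z$, replacing $k(z)$ by $i\mu$ changes $z^2\Lambda$ by $O(|z|^{3-\sigma'})$. Equation (17) then gives
$$\liminf_{z\downarrow0}z^2\Lambda_+(z)\ge c,\qquad\limsup_{z\uparrow0}z^2\Lambda_-(z)\le-c,$$
where the second sign comes from the orientation of the integral. This contradicts the existence of the limit. $\square$

### E. Threshold velocity

*Proof of Theorem 1.* Suppose that $H\le2M$ and that the collision time is finite. Since $\|\dot\phi\|$ is bounded, the distance from $\phi(t)$ to $\mathcal F$ tends to zero as $|t|\to\infty$. So $\phi(t)\in\mathcal F^+$ for large $|t|$, contrary to the Proposition. This proves the second assertion of (a).

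The remaining assertions use the following compactness argument. Let $\phi^j$ be solutions with $\limsup H(\phi^j)\le2M$, each of which leaves $\mathcal F$ at time $0$. By Eq. (9), the exit occurs at $x=x_0$, so
$$\|\phi^j(t)+1\|\le C(1+|t|). \tag{18}$$
By the Arzelà-Ascoli theorem, a subsequence converges at each site, locally uniformly in time, to a solution $\phi$. Fatou's lemma gives $H(\phi)\le2M$.

If $\phi^j(t)\in\mathcal F$ for infinitely many $j$, then Eq. (18) bounds the corresponding values of $x$. Weak convergence of $\eta$ then gives $\phi(t)\in\mathcal F$. Also, since $\|\Phi(x)+1\|\to\infty$, Eq. (18) shows that times at which $\phi^j$ has $x\to\infty$ tend to infinity in absolute value.

For the first assertion of (a), release pairs from rest at $\Phi(x_j)$, with $x_j\to\infty$. They have $H<2M$, so they leave $\mathcal F$ by Lemma 2. Shift each first exit time to $0$. The limit lies in $\mathcal F$ for all $t\le0$, and Lemma 2 applies to it in reversed time.

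If (b) failed for some $T$, there would be counterexamples with $\delta_j\to0$ and $x(t^j_\pm)\to\infty$. Shift the first exit after $t_-^j$ to time $0$. Then $t^j_\pm\to\pm\infty$. By Fatou's lemma, the limit has collision time at most $T$ on $\mathbb R$, contrary to (a).

Part (c) follows from (b), because the data (10) have $H\le2M+Cv^2$. $\square$

### F. The limit of strong discreteness

*Proof of Theorem 2.* Let $\tau=t/h$ and $b=b_{1/2}$. Applying Eq. (2) to each half of the chain gives the exact identity
$$E:=\frac{h^4}2(H-2M)=\frac12a_\tau^2+W(a)+Q,\qquad W=\frac{(1-h)^2-a^2}2+\epsilon\ln\frac{1+h}{2-a}.$$
The equation for the central sites and conservation of $E$ give
$$a_{\tau\tau}=a-\frac\epsilon{2-a}-\frac{b-\epsilon}a,\qquad Q_\tau=\frac{a_\tau}a(b-\epsilon).$$
Since $0<b<4$, we have
$$-\epsilon<b-\epsilon=\Gamma(b)+\epsilon\ln(b/\epsilon)\le Q+\ell .$$
By hypothesis, $|E|\le\ell$.

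For $3\sqrt\ell\le a\le1$ we have $W\ge-a^2/2$. Hence $Q\le\ell+a^2/2$ and $a\,a_{\tau\tau}\ge a^2/2-3\ell>0$. So $a$ increases past $1$.

While $a$ increases, $(Q+\ell)/a$ does not increase. Its initial value is at most $\frac{13}6\sqrt\ell$, so $Q+\ell\le\frac{13}3\sqrt\ell$. While $a$ subsequently decreases to $4\ell^{1/4}$, the quantity $Q$ grows by at most $\epsilon\ln(2/a)\le\ell$. Thus $Q\le5\sqrt\ell$ in both stages.

For $4\ell^{1/4}\le a\le2-\epsilon/10$ we have $-W\ge8\sqrt\ell-3\ell$. Therefore
$$\tfrac12a_\tau^2=E-W-Q\ge3\sqrt\ell-4\ell>0,$$
and neither stage can end in this range. For $a\ge2-\epsilon/10$ we have $a_{\tau\tau}\le-7$. Hence $a$ enters this last layer, turns exactly once, and descends to $4\ell^{1/4}$.

At that instant, $U-2M\ge2h^{-4}W\ge-16h^{-4}\sqrt\ell$. Since $2M\to4$, the last assertion follows. $\square$

## V. Conclusions and future challenges

We have bounded from both sides the gain in elasticity observed in Ref. [8]. In the Speight and CKMS lattices, no spacing $0<h<1$ makes the zero-speed collision elastic, and escape windows of bounded collision time cannot accumulate at $v=0$. This range covers all spacings at which the CKMS vacuum is stable. For Speight's model, the repulsion found in Ref. [9] indicates that the result does not extend to $h>1$. On the other hand, the energy lost in a bond-centered CKMS bounce tends to zero as $h\to1$.

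Several questions remain open. Theorem 1 gives no numerical value for $v_T(h)$, and it does not exclude escape after a collision time that diverges as $v\to0$. It applies to the Lorentz-boosted continuum profiles used in Ref. [8] only when their excess energy is below $\delta_T$. Theorem 2 bounds the loss in one bounce, but it does not show that the re-created kinks travel away. We have therefore proved neither that $v_c$ is monotone nor that it tends to zero. Collisions without mirror symmetry also remain to be treated. So do the momentum-conserving models 4 and 5, for which the energy bound (9) is unavailable.

## References

[1] O. M. Braun and Yu. S. Kivshar, *The Frenkel-Kontorova Model* (Springer, Berlin, 2004).

[2] D. K. Campbell, J. F. Schonfeld, and C. A. Wingate, Physica D **9**, 1 (1983).

[3] P. Anninos, S. Oliveira, and R. A. Matzner, Phys. Rev. D **44**, 1147 (1991).

[4] R. H. Goodman and R. Haberman, SIAM J. Appl. Dyn. Syst. **4**, 1195 (2005).

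[5] J. M. Speight, Nonlinearity **10**, 1615 (1997); **12**, 1373 (1999).

[6] P. G. Kevrekidis, Physica D **183**, 68 (2003).

[7] F. Cooper, A. Khare, B. Mihaila, and A. Saxena, Phys. Rev. E **72**, 036605 (2005).

[8] I. Roy, S. V. Dmitriev, P. G. Kevrekidis, and A. Saxena, *Comparative study of different discretizations of the $\phi^4$ model*, arXiv:nlin/0608046.

[9] A. Askari *et al.*, *Collision of $\phi^4$ kinks free of the Peierls-Nabarro barrier in the regime of strong discreteness*, arXiv:1912.07953.

[10] J. Jendrej, M. Kowalczyk, and A. Lawrie, *Dynamics of strongly interacting kink-antikink pairs for scalar fields on a line*, arXiv:1911.02064.

[11] J. Jendrej and A. Lawrie, *Classification of kink clusters for scalar fields in dimension 1+1*, arXiv:2412.16274.

[12] Y. Martel and F. Merle, *On the nonexistence of pure multi-solitons for the quartic gKdV equation*, arXiv:1409.7876.

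[13] O. F. Oxtoby, D. E. Pelinovsky, and I. V. Barashenkov, Nonlinearity **19**, 217 (2006).

[14] A. I. Neishtadt, J. Appl. Math. Mech. **48**, 133 (1984).

[15] K. U. Kristiansen and C. Wulff, *Exponential estimates of symplectic slow manifolds*, arXiv:1208.4219.
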